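\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hG}{\widehat{\Gamma}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}

\title[The sharp dimension for Frankel's property]{The sharp dimension for Frankel's property in the Riemannian Schwarzschild manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

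\begin{document}

\begin{abstract}
We prove that any two properly immersed minimal hypersurfaces with nonempty free boundary on the horizon of the Schwarzschild $n$-manifold intersect if $n\le4$, and that this fails for every $n\ge5$. Nothing is assumed at infinity, and neither hypersurface has to be totally geodesic. The proof rests on a classification of stable free boundary minimal hypersurfaces. We also describe how the intersection property can fail in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The exterior of a static spherical black hole of mass $m>0$ is modeled, at a fixed time, by the Riemannian Schwarzschild manifold
\[
M^n=\Big\{x\in\R^n:|x|\ge\big(\tfrac m2\big)^{\frac1{n-2}}\Big\},\qquad g=\Big(1+\frac{m}{2|x|^{n-2}}\Big)^{\frac4{n-2}}g_{\R^n},\qquad n\ge3.
\]
It is scalar flat, and its Ricci curvature takes both signs at every point. The horizon $\partial M^n$ and the hyperplanes through the origin are totally geodesic. In this paper a \emph{free boundary minimal hypersurface} is a smooth, connected, properly immersed minimal hypersurface $\Sigma$ with $\emptyset\ne\partial\Sigma\subset\partial M^n$ which is orthogonal to the horizon along $\partial\Sigma$. It need not be two-sided.

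In dimension three, positive mass rules out unbounded stable minimal surfaces, as shown by Carlotto \cite{C} and by Carlotto, Chodosh and Eichmair \cite{CCE}. Montezuma \cite{Mo} found that a plane through the origin has Morse index one. Higher dimensions behave differently. Eichmair and Koerber \cite{EK} constructed infinitely many disjoint noncompact area-minimizing hypersurfaces without boundary. Barbosa and Espinar \cite{BE} proved that hyperplanes through the origin are stable for $n\ge4$. They asked whether these are the only properly embedded stable free boundary examples, and found conical counterexamples for $n\ge8$. Rotational free boundary hypersurfaces were studied by Barbosa and Moya \cite{BM}.

Frankel's theorem \cite{F} says that closed minimal hypersurfaces intersect when the Ricci curvature is positive. Lee and Yeon \cite[Theorem 3.1]{LY} adapted its proof to $M^n$. They showed that a two-sided free boundary minimal hypersurface $\Sigma$ meets a totally geodesic hyperplane $P$, provided that $\dist(\Sigma,P)$ is attained. They also observed that for $n=3$ the proviso can be removed by the method of the slab theorem \cite[Theorem 1.7]{CCE}, and left open whether it can be removed in general. To our knowledge theirs is the best earlier result for $n\ge4$. We settle the question, and we allow both hypersurfaces to be arbitrary.

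\begin{mainthm}[Theorem \ref{frankel}, Example \ref{ex5}]\label{A}
If $n=3$ or $n=4$, any two free boundary minimal hypersurfaces in $M^n$ intersect. For every $n\ge5$ there is a properly embedded stable free boundary minimal hypersurface at positive distance from a totally geodesic hyperplane.
\end{mainthm}

The case $n=3$ follows from known arguments and is included for completeness. For $n=4$ the boundaries cannot be allowed to be empty, because of the examples in \cite{EK}. Our second result sharpens the theorem of Lee and Yeon in every dimension.

\begin{mainthm}[Theorem \ref{gap}, Example \ref{ex5}]\label{B}
Let $\Sigma\subset M^n$ be as above, except that $\partial\Sigma$ may be empty. If $\Sigma$ is disjoint from a totally geodesic hyperplane $P$, then $n\ge4$ and there is $\eps>0$ such that
\[
\dist(x,P)\ge\dist(\Sigma,P)+\eps|x|^{3-n}\qquad\text{for all }x\in\Sigma.
\]
The exponent is optimal for every $n\ge5$.
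\end{mainthm}

In the dimensions just above four, disjoint pairs exist but are very restricted. We say that $\Sigma$ has \emph{Euclidean volume growth} if $|\Sigma\cap\{|x|\le t\}|=O(t^{n-1})$.

\begin{mainthm}[Theorem \ref{middle}, Example \ref{ex8}]\label{C}
Let $\Sigma_1,\Sigma_2$ be free boundary minimal hypersurfaces in $M^n$, at least one of which lies in no Euclidean half-space. Then they intersect if $n=5$ or $n=6$. They also intersect if $n=7$ and one of them has Euclidean volume growth. For every $n\ge8$ they may be disjoint, even if both have Euclidean volume growth.
\end{mainthm}

We do not know whether the growth condition is needed for $n=7$. As in the strong half-space theorem of Hoffman and Meeks \cite{HM}, the first step toward Theorems \ref{A} and \ref{C} is to place a stable hypersurface between two disjoint ones. Stable hypersurfaces do exist for $n\ge4$, so we have to classify them, and with no control on their volume. We show in Theorem \ref{stable} that for $4\le n\le6$ they are rotationally symmetric, and that for $n=4$ they are hyperplanes. Thus the question of Barbosa and Espinar has a positive answer exactly when $n=4$. This dimension is borderline: the hyperplane is stable, but it carries a positive Jacobi field which decays at infinity, so that the outcome is decided by nonlinear terms.

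Several ingredients are borrowed. The volume bound adapts the $\mu$-bubble method of Chodosh and Li \cite{CL} and its extensions \cite{CLMS,Ma}. The description of the ends under a volume bound is of the kind obtained by Carlotto \cite{C}. The passage from stability and parallel ends to rotational symmetry has a Euclidean counterpart, outside a ball, due to Mazet and Mendes \cite{MM}.

Section \ref{geom} contains the computations specific to the Schwarzschild metric, including the key instability result for $n=4$. Stable hypersurfaces are classified in Section \ref{stab}. We prove the intersection theorems in Section \ref{main} and construct the counterexamples in Section \ref{examples}.

\section{Geometry of the Schwarzschild metric}\label{geom}

\subsection{The doubled manifold}
We scale so that $2m=1$. The formula for $g$ defines a complete metric on $\hM=\R^n\setminus\{0\}$, and the inversion $I$ in the horizon is an isometry. Let $s$ be the signed distance to the horizon, $\omega=x/|x|$, and $r=|x|(1+\frac14|x|^{2-n})^{2/(n-2)}$. Then $r\ge1$ is an even function of $s$, comparable to $1+|s|$. With $f=r'(s)$ we have
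\begin{equation}\label{metric}
g=ds^2+r^2g_{\Sp^{n-1}},\qquad f^2=1-r^{2-n},\qquad rr''=\tfrac{n-2}2(1-f^2).
\end{equation}
The field $r\partial_s$ has covariant derivative $f\,\mathrm{Id}$. The sectional curvature of an orthonormal pair and the Ricci tensor are
\begin{equation}\label{curv}
K(e_1,e_2)=r^{-n}\Big(1-\tfrac n2\big(ds(e_1)^2+ds(e_2)^2\big)\Big),\qquad \Ric=\tfrac{n-2}2r^{-n}(g-n\,ds^2).
\end{equation}
We write $N_t=\{|s|<t\}$.

On a minimal hypersurface with local unit normal $\nu$, the symbols $\nabla$, $\Div$, $\Delta$ denote the intrinsic operators, and $A$ is the derivative of $\nu$. Put $c=g(\partial_s,\nu)$. Then $|\nabla s|^2=1-c^2$ and $\Delta s=\frac fr(n-1-|\nabla s|^2)$. Consequently
\begin{gather}
r^2\Delta\log r=(n-1)f^2+(rr''-2f^2)|\nabla s|^2,\label{log}\\
r^{a+2}\Delta r^{-a}=a\Big[\big((a+2)f^2-rr''\big)|\nabla s|^2-(n-1)f^2\Big],\label{power}\\
\Div(r\nabla s)=(n-1)f,\qquad \Div(r^{2-n}\nabla s)=(n-1)fr^{1-n}c^2.\label{div}
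\end{gather}

Let $\Sigma$ be a free boundary minimal hypersurface. By the maximum principle its interior avoids the horizon. Reflection gives a smooth, connected, properly immersed minimal hypersurface $\hS=\Sigma\cup I(\Sigma)$ without boundary. Since $|\nabla s|=1$ where $s=0$,
\begin{equation}\label{s2}
\Delta s^2=2|\nabla s|^2+2s\Delta s>0\quad\text{on }\hS.
\end{equation}
In particular $\Sigma$ is noncompact.

As $\hM$ is simply connected, a connected properly embedded hypersurface in $\hM$ is two-sided and has two complementary components. By a \emph{stable hypersurface in $M^n$} we mean a properly embedded free boundary minimal hypersurface $\Gamma$ such that
\[
Q(\zeta,\zeta):=-\int_{\hG}\zeta L\zeta\ge0\quad\text{for all }\zeta\in C_c^\infty(\hG),\qquad L=\Delta+|A|^2+\Ric(\nu,\nu).
\]
The horizon being totally geodesic, this is the same as having free boundary Morse index zero. We will use the following standard fact.

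\begin{lemma}\label{nodal}
Let $\Gamma$ be stable, let $L\phi=0$ on $\hG$, and let $D$ be a component of $\{\phi\ne0\}$. If $\int_{D\cap N_R}\phi^2=o(R^2)$, then $D=\hG$.
\end{lemma}
\begin{proof}
Let $\phi_D=|\phi|\mathbf 1_D$. Choose cutoffs $\eta_R$ supported in $N_R$, equal to $1$ on $N_{R/2}$, with $|\nabla\eta_R|\le4/R$. Then $Q(\eta_R\phi_D,\eta_R\phi_D)=\int\phi_D^2|\nabla\eta_R|^2\to0$. The Cauchy--Schwarz inequality for $Q$ shows that $Q(\phi_D,\zeta)=0$ for every test function $\zeta$. So $\phi_D$ is a nonnegative Jacobi field, and it is positive by the strong maximum principle.
\end{proof}

\subsection{A height function}
Let $P=\{x_n=0\}$ and $\psi=r\omega_n$. Unlike $x_n$, this function is invariant under $I$.

\begin{lemma}\label{height}
On every minimal hypersurface in $\hM$,
\begin{equation}\label{psi}
\Delta\psi=-\tfrac12r^{-n}(n-2+nc^2)\psi.
\end{equation}
On $M^n$ we have $|\psi|\le\dist(\cdot,P)$, and $\dist(\cdot,P)=|\psi|+O(r^{2-n})$ on any set where $\psi$ is bounded.
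\end{lemma}
\begin{proof}
The spherical Hessian of $\omega_n$ is $-\omega_ng_{\Sp^{n-1}}$. Hence the ambient Hessian of $\psi$ has eigenvalue $\psi r''/r$ on $\partial_s$ and eigenvalue $\psi(f^2-1)/r^2$ on $\partial_s^\perp$. By \eqref{metric} it equals $\frac12r^{-n}\psi(n\,ds^2-2g)$, and taking the trace over a tangent space gives \eqref{psi}. The ambient gradient of $\psi$ has radial component $f\omega_n$ and spherical component of length $\sqrt{1-\omega_n^2}$, so $\psi$ is $1$-Lipschitz. For the last claim, note that $\psi=x_n(1+O(r^{2-n}))$ and join $x$ to $P$ by a vertical segment.
\end{proof}

\subsection{The Jacobi operator along profile curves}\label{profile}
Let $\Gamma$ be a properly embedded free boundary minimal hypersurface invariant under the rotations $SO(n-1)$ about the $x_n$-axis. Its profile is a connected noncompact curve whose endpoints are its points on the horizon or on the axis. It is therefore a half-line which starts on the horizon and never meets the axis. (The starting point is off the axis by orthogonality.) In particular $\Gamma$ has one end.

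The next proposition is what singles out dimension four.

\begin{prop}\label{key}
The only $SO(3)$-invariant stable hypersurface in $M^4$ is $\{x_4=0\}$.
\end{prop}
\begin{proof}
Here $r^2=1+s^2$ and $f=s/r$. Write $\omega=(\xi\cos\theta,\sin\theta)$ with $\xi\in\Sp^2$, and let $\rho=r\cos\theta$. Parametrize the profile by arclength $\sigma\in[0,\infty)$ and define the angle $\alpha$ by
\[
\dot s=\cos\alpha,\qquad r\dot\theta=-\sin\alpha,\qquad\alpha(0)=0.
\]
Then $\nu=\sin\alpha\,\partial_s+r^{-1}\cos\alpha\,\partial_\theta$, and the induced metric is $d\sigma^2+\rho^2g_{\Sp^2}$.

The Killing field $x_1\partial_4-x_4\partial_1$ induces the Jacobi field $r\xi_1\cos\alpha$. If $\cos\alpha$ had a zero, this field would have a bounded nodal domain in $\hG$, contrary to Lemma \ref{nodal}. Thus $\cos\alpha>0$.

Let $\kappa$ be the principal curvature in the direction of the profile. The other two are equal to $\nu(\log\rho)=-\kappa/2$, so $|A|^2=\frac32\kappa^2$. Differentiating $g(r\partial_s,\nu)=r\sin\alpha$ gives
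\begin{equation}\label{alpha}
\dot\alpha=\kappa-\frac s{r^2}\sin\alpha.
\end{equation}
By \eqref{curv} and the Gauss equation,
\[
-\frac{\ddot\rho}\rho=\frac{2\sin^2\alpha-1}{r^4}-\frac{\kappa^2}2,\qquad \Ric(\nu,\nu)=\frac{1-4\sin^2\alpha}{r^4}.
\]
For a function $v(\sigma)$ we have $\rho\Delta(v/\rho)=\ddot v-v\ddot\rho/\rho$, and hence
\[
\rho L(v/\rho)=\ddot v+Vv,\qquad V=\kappa^2-\frac{2\sin^2\alpha}{r^4}.
\]
Solve $\ddot v+Vv=0$ with $v(0)=1$ and $\dot v(0)=0$. Since $\dot\rho(0)=0$, the function $v/\rho$ extends evenly to a Jacobi field on $\hG$. By Lemma \ref{nodal}, $v$ has no zero. So $y=-\dot v/v$ is defined on all of $[0,\infty)$, with $y(0)=0$ and $\dot y=y^2+V$.

We compare $y$ with
\[
Y=\frac{\sin^2\alpha}s\ge0,
\]
which is smooth on $[0,\infty)$ and vanishes at $0$. Put $E=V+Y^2-\dot Y$. Using \eqref{alpha} and completing the square in $\kappa$, we find for $\sigma>0$ that
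\[
E=\Big(\kappa-\frac{\sin\alpha\cos\alpha}s\Big)^2+\sin^2\alpha\left[\frac{(1-\cos\alpha)(1+2\cos\alpha)}{s^2}+\frac{2\cos\alpha}{r^2}-\frac2{r^4}\right].
\]
Since $\cos\alpha>0$ and $r^4\ge4s^2$, the bracket is at least
\[
\frac{4(1-\cos\alpha)+2r^2\cos\alpha-2}{r^4}=\frac{2(1-\cos\alpha+s^2\cos\alpha)}{r^4}>0.
\]
So $E\ge0$, with strict inequality wherever $\alpha\neq0$.

The difference $z=y-Y$ satisfies $z(0)=0$ and $\dot z=(y+Y)z+E$, so $z\ge0$. If $\alpha\not\equiv0$, then $z$ is positive somewhere. As $\dot z\ge(z+2Y)z\ge z^2$, it then blows up in finite time, which is impossible. Therefore $\alpha\equiv0$. Now \eqref{alpha} gives $\kappa\equiv0$, so $0=\nu(\log\rho)=-r^{-1}\tan\theta$ and $\theta\equiv0$.
\end{proof}

\section{Stable hypersurfaces in $M^n$}\label{stab}

We will use the compactness theorem of Schoen and Simon \cite{SS} in the following form. In ambient dimension at most $7$, consider properly embedded two-sided stable minimal hypersurfaces with locally uniformly bounded area, with respect to smoothly converging metrics. Then a subsequence converges locally smoothly, with finite multiplicity, to a properly embedded minimal hypersurface, and the two-sided components of the limit are stable.

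\subsection{Volume growth}
We first bound the topology, by the method of $L^2$ harmonic forms (compare \cite{Ca,LW}).

\begin{lemma}\label{topology}
If $n\ge4$ and $\Gamma$ is a stable hypersurface in $M^n$, then $H^1_c(\hG;\R)$ is finite dimensional.
\end{lemma}
\begin{proof}
The function $f^2+(1-f^2)|\nabla s|^2$ is positive on $\hG$ and tends to $1$ at infinity. So by \eqref{log} there is $\delta>0$ with
\begin{equation}\label{delta}
r^2\Delta\log r\ge f^2+(1-f^2)|\nabla s|^2\ge\delta.
\end{equation}
Multiply by $r^{-2}\zeta^2$, integrate by parts and use $|\nabla\log r|\le1/r$. This gives the Hardy inequality
\begin{equation}\label{hardy}
\int r^{-2}\zeta^2\le4\delta^{-2}\int|\nabla\zeta|^2,\qquad\zeta\in C^\infty_c(\hG).
\end{equation}

Let $\mathcal H$ be the space of closed and coclosed $L^2$ one-forms on $\hG$. We claim that orthogonal projection embeds $H^1_c$ into $\mathcal H$. If a closed compactly supported form $\beta$ projects to zero, it is an $L^2$ limit of forms $d\zeta_j$ with $\zeta_j\in C_c^\infty$. By \eqref{hardy}, $\beta=d\zeta$ with $\int r^{-2}\zeta^2<\infty$. The function $\zeta$ is locally constant outside a compact smooth domain. By the monotonicity formula, an unbounded component of the complement has area at least $C^{-1}r(p)^{n-1}$ in the ambient ball of radius $r(p)/4$ about any of its sufficiently distant points $p$. So $r^{-2}$ is not integrable on such a component, and $\zeta$ has compact support. This proves the claim.

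Now let $\beta\in\mathcal H$ and $z=|\beta|$. The Bochner formula, the Gauss equation and \eqref{curv} give $z\Delta z\ge-(\frac{n-2}{n-1}|A|^2+Cr^{-4})z^2$ weakly. Together with stability, this yields for any cutoff $0\le\eta\le1$
\begin{align*}
\int|\nabla(\eta z)|^2&\le\int z^2|\nabla\eta|^2+\frac{n-2}{n-1}\int|A|^2\eta^2z^2+C\int r^{-4}z^2\\
&\le\int z^2|\nabla\eta|^2+\frac{n-2}{n-1}\int|\nabla(\eta z)|^2+C\int r^{-4}z^2.
\end{align*}
Applying \eqref{hardy} and letting $\eta\to1$, we get $\int r^{-2}z^2\le C\int r^{-4}z^2$. Hence $\int r^{-2}z^2\le C\int_{\hG\cap N_R}z^2$, with $C$ and $R$ independent of $\beta$. By interior elliptic estimates, the unit ball of $\mathcal H$ for the norm $\|\beta/r\|_{L^2}$ is totally bounded. Thus $\dim\mathcal H<\infty$.
\end{proof}

Next we state two facts from the work on the stable Bernstein problem. Let $k\in\{3,4,5\}$. Put $(a,b)=(1,1)$ if $k\le4$ and $(a,b)=(\frac{11}{10},\frac{40}{43})$ if $k=5$. On a Riemannian $k$-manifold, let $\Lambda$ be the pointwise minimum, over orthonormal frames, of the combination $\sum_{i\ge2}K_{1i}+b\sum_{j\ge3}K_{2j}$ of sectional curvatures. For $k=3$ this is half the scalar curvature.

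\begin{enumerate}
\item[(a)] Let $k\in\{4,5\}$, let $B$ be a trace-free symmetric $k\times k$ matrix, and let $(T,\gamma)\in\R^k\times\R$ be a unit vector. If $K_{ij}=1-T_i^2-T_j^2+(B_{ii}-\gamma)(B_{jj}-\gamma)-B_{ij}^2$, then
\[
a\Big(|B|^2-\frac{k(k-2)}2+\frac{k^2-4}4|T|^2\Big)+\sum_{i\ge2}K_{1i}+b\sum_{j\ge3}K_{2j}\ge\frac3{10}.
\]
\item[(b)] On a complete noncompact oriented $k$-manifold, let $U$ be a smooth function with $\int|\nabla\zeta|^2\ge\int U\zeta^2$ for all $\zeta\in C_c^\infty$. Suppose that $aU+\Lambda\ge\lambda>0$ outside a compact set. Then every compact set lies in a compact smooth domain each of whose boundary components has area at most $C(\lambda)$.
\end{enumerate}
Statement (a) is the pointwise inequality established in \cite[Section 3]{CLMS} and \cite[Section 3]{Ma}. Statement (b) is the $\mu$-bubble estimate of \cite[Section 6]{CL} for $k=3$, of \cite[Sections 4 and 5]{CLMS} for $k=4$, and of \cite[Theorem 4.1]{Ma} with \cite[Theorem 1]{AX} for $k=5$; the value of $\lambda$ is a matter of scaling. These papers assume the lower bound on $aU+\Lambda$ everywhere, but use it only along the $\mu$-bubble, which is placed outside any given compact set. For $k=3$ we will have the bound everywhere.

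\begin{prop}\label{volume}
For $4\le n\le6$, every stable hypersurface $\Gamma$ in $M^n$ has Euclidean volume growth.
\end{prop}
\begin{proof}
Let $k=n-1$. Following Gulliver and Lawson \cite{GL}, we give $\hG$ the metric $\tilde g=r^{-2}g$. It is complete, since $(\hM,r^{-2}g)$ is the round cylinder $\R\times\Sp^{n-1}$. In the cylinder, $\hG$ has shape operator $B-fc\,\mathrm{Id}$ with $B=rA$. So for a $g$-orthonormal frame $(e_i)$ the sectional curvatures of $\tilde g$ are
\begin{equation}\label{gauss}
\tilde K_{ij}=1-ds(e_i)^2-ds(e_j)^2+(B_{ii}-fc)(B_{jj}-fc)-B_{ij}^2.
\end{equation}
Stability, applied to $r^{-(k-2)/2}\zeta$, reads $\int|\tilde\nabla\zeta|^2dV_{\tilde g}\ge\int U\zeta^2dV_{\tilde g}$, where by \eqref{power}
\[
U:=r^{\frac{k+2}2}L\big(r^{-\frac{k-2}2}\big)=|B|^2-\frac{k(k-2)}2+\frac{k^2-4}4|\nabla s|^2+O(r^{-2}).
\]
For $k=3$ we have $\Lambda=3-2|\nabla s|^2-\frac12|B|^2+3f^2c^2$. Keeping all terms in \eqref{curv} and \eqref{power}, and using \eqref{delta}, we obtain
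\[
U+\Lambda=\tfrac12|B|^2+f^2\big(\tfrac92-\tfrac{15}4|\nabla s|^2\big)+\tfrac32(1-f^2)|\nabla s|^2\ge\tfrac34\delta.
\]
For $k=4,5$, apply (a) with $\gamma=fc$ and with a vector $T$ parallel to $\nabla s$ such that $|T|^2=1-f^2c^2$. Then $|T_i^2-ds(e_i)^2|\le1-f^2$, so \eqref{gauss} gives $aU+\Lambda\ge\frac3{10}-O(r^{-2})$. In all cases (b) applies.

Fix a regular value $t>0$ of $s$, and apply (b) to a connected compact set containing $\hG\cap N_{t+1}$. Keep the component of the resulting domain which contains this set, and add to it the bounded components of its complement. Call the result $\Omega$. Each component $S_j$ of $\partial\Omega$ defines a closed form $\beta_j$, supported in a collar of $S_j$, with outward integral $1$ across the collar. Suppose that $\sum a_j\beta_j=d\zeta$ with $\zeta$ compactly supported. Away from the collars, $\zeta$ is constant in $\Omega$ and zero outside, so the $a_j$ are all equal. Hence $\partial\Omega$ has at most $1+\dim H_c^1(\hG)$ components. By Lemma \ref{topology}, its $\tilde g$-area is bounded independently of $t$.

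Integrating the second identity in \eqref{div} over $\Omega\cap\{s>t\}$, we get
\begin{equation}\label{flux}
\Theta(t):=r(t)^{2-n}\int_{\Gamma\cap\{s=t\}}|\nabla s|\le\int_{\partial\Omega}r^{2-n}=|\partial\Omega|_{\tilde g}\le C.
\end{equation}
The first identity then gives $(n-1)\int_{\Gamma\cap N_t}f\le r(t)^{n-1}\Theta(t)\le Cr(t)^{n-1}$. Since $f\to1$ at infinity, the proof is complete.
\end{proof}

\subsection{Ends}
We write $u=O_2(|y|^\beta)$ if $D^ju=O(|y|^{\beta-j})$ for $j=0,1,2$.

\begin{lemma}\label{ends}
Let $4\le n\le7$, and let $\Gamma$ be a stable hypersurface in $M^n$ with Euclidean volume growth. After a rotation, $\Gamma$ is, outside a compact set, a finite union of graphs $x_n=u(y)$ over exterior domains in $\R^{n-1}$. For each of them there is a constant $h$ such that $u=h+O_2(|y|^\beta)$ for every $\beta>3-n$.
\end{lemma}
\begin{proof}
\emph{Step 1: blow-down.} By \eqref{div}, the function $\Theta$ defined in \eqref{flux} is nondecreasing. It is bounded by the coarea formula and the volume growth. Hence $\int_\Gamma r^{1-n}c^2<\infty$.

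Let $\lambda_j\to\infty$. By compactness, a subsequence of $\lambda_j^{-1}\Gamma$ converges smoothly in $\R^n\setminus\{0\}$, with multiplicity, to an embedded Euclidean minimal hypersurface. On the limit $c\equiv0$, so it is a stable cone with smooth embedded link. Since $n\le7$, Simons' theorem \cite{S} shows that each component of the link is a great sphere. Any two great spheres meet, so the limit is a single hyperplane.

It follows that $r|A|\to0$ and $c\to0$ at infinity. In particular $s$ has no critical points far out, and $\Gamma$ has finitely many ends, each a product. After rescaling, their distant cross sections are $C^1$-small graphs over great spheres, because $\Sp^{n-2}$ is simply connected.

\emph{Step 2: decay of the curvature.} The ambient curvature is $O(r^{-4})$ and its derivative is $O(r^{-5})$. So Simons' inequality, in the form given in \cite[Section 1]{SSY}, states that where $A\ne0$,
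\[
|A|\Delta|A|\ge\tfrac1{n-1}\big|\nabla|A|\big|^2-|A|^4-C\big(r^{-4}|A|^2+r^{-5}|A|+r^{-8}\big).
\]
Let $q=\frac{n-2}{n-1}$. At points where $|A|\ge r^{-2}$, this implies $\Delta|A|^q\ge-o(r^{-2})|A|^q$.

Fix $p\in(q,1)$ and put $w=\mu r^{-p}+\mu'r^{-q}$, with $\mu\ge1$ and $\mu'>0$. By \eqref{power} and Step 1, $\Delta w\le-\delta' r^{-2}w$ on $\{r\ge r_0\}$, where $\delta'>0$ and $r_0$ do not depend on $\mu,\mu'$. Enlarge $r_0$ so that the term $o(r^{-2})$ above is smaller than $\delta' r^{-2}$ there. Then choose $\mu$ so that $|A|^q\le\mu r^{-p}$ on $\{r=r_0\}$.

The ratio $|A|^q/w$ tends to zero at infinity. Suppose that it has a maximum $\ell>1$ on $\{r\ge r_0\}$. The maximum point is interior, and there $|A|\ge r^{-p/q}\ge r^{-2}$. So $\Delta(|A|^q-\ell w)>0$ at a maximum of $|A|^q-\ell w$, which is absurd. Thus $|A|^q\le w$. Letting $\mu'\to0$ gives $|A|=O(r^{-1-\eps})$ for some $\eps\in(0,\frac12)$.

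\emph{Step 3: expansion.} The Euclidean second fundamental form obeys the same bound. So the Euclidean normal converges along each end, at the rate $r^{-\eps}$. The limits are parallel, since each blow-down is a single hyperplane. After a rotation, each end is the graph of a function $u=O_2(|y|^{1-\eps})$. If $g=e^{2\varphi(|x|)}g_{\R^n}$, the minimal surface equation is
\[
\Delta_{\R^{n-1}}u-\frac{D^2u(Du,Du)}{1+|Du|^2}=(n-1)\frac{\varphi'(|x|)}{|x|}(u-y\cdot Du),\qquad\frac{\varphi'(|x|)}{|x|}=O(|x|^{-n}).
\]
Suppose that $u=h+O_2(|y|^\beta)$ with $3-n<\beta\le1-\eps$. Then $\Delta_{\R^{n-1}}u=O(|y|^{\beta-2-2\eps})$. Let $\beta'$ be a noninteger with $\max\{3-n,\beta-2\eps\}<\beta'<1$. A Newtonian potential, renormalized by a constant if $\beta'>0$, gives a function $v=O(|y|^{\beta'})$ such that $u-v$ is harmonic near infinity. As $u-v$ grows sublinearly, it equals $h'+O(|y|^{3-n})$ for a constant $h'$. Schauder estimates give $u=h'+O_2(|y|^{\beta'})$. Any exponent above $3-n$ is reached in finitely many such steps.
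\end{proof}

\subsection{Classification}

\begin{thm}\label{stable}
Let $\Gamma$ be a stable hypersurface in $M^n$, where $3\le n\le7$. If $n=7$, assume that $\Gamma$ has Euclidean volume growth. Then $n\ge4$, and after a rotation $\Gamma$ is $SO(n-1)$-invariant and its only end is a bounded graph over an exterior domain in $\{x_n=0\}$. If $n=4$, then $\Gamma$ is a totally geodesic hyperplane.
\end{thm}
\begin{proof}
For $n=3$ nonexistence is known (see \cite{C,CCE}), and we recall a short argument. There is a positive Jacobi field $u$ on $\hG$ by \cite{FS}. By Fischer-Colbrie \cite[proof of Theorem 1]{FC}, the metric $u^2g$ on $\hG$ is complete. Its Gauss curvature is $u^{-2}(\frac12|A|^2+|\nabla\log u|^2)\ge0$. Since $\hG$ has at least two ends, the splitting theorem shows that this metric is flat. Then $A=0$ and $u$ is constant, so $\Ric(\nu,\nu)\equiv0$. This contradicts \eqref{curv} along $\partial\Gamma$.

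Let $n\ge4$. By Proposition \ref{volume}, or by assumption, Lemma \ref{ends} applies. For $i<j<n$ consider the Jacobi field $\phi=g(x_i\partial_j-x_j\partial_i,\nu)$ on $\hG$. On each end of $\Gamma$ we have $|\phi|\le C|y||Du|$, and $|\phi|$ is $I$-invariant. So $\phi=O(r^\beta)$ for every $\beta>3-n$. Choosing $\beta<\frac{3-n}2$ gives $\int_{\hG\cap N_R}\phi^2=o(R^2)$. Moreover $\phi$ has a zero, at a maximum of $u$ on a large circle centered at the origin of the $(y_i,y_j)$-plane. By Lemma \ref{nodal}, $\phi\equiv0$.

Thus $\Gamma$ is $SO(n-1)$-invariant. It has one end by Section \ref{profile}, and the last assertion is Proposition \ref{key}.
\end{proof}

\section{Intersections of free boundary minimal hypersurfaces}\label{main}

The idea of the next proposition is classical (see \cite{HM}). We give the details because the barriers are only immersed.

\begin{prop}\label{separate}
Let $3\le n\le7$, and let $\Sigma_1,\Sigma_2$ be disjoint free boundary minimal hypersurfaces in $M^n$. Then there is a stable hypersurface $\Gamma$ in $M^n$ such that $\hS_1$ and $\hS_2$ lie in the closures of different components of $\hM\setminus\hG$. If $\Sigma_1$ has Euclidean volume growth, so does $\Gamma$.
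\end{prop}
\begin{proof}
\emph{Step 1: barriers.} Fix $R>1$. By \eqref{s2}, for large $\lambda$ the function $\phi=e^{\lambda s^2}$ satisfies $L\phi>0$ on $\hS_i\cap\overline{N_{R+2}}$ for $i=1,2$. For small $\eps>0$, the sets
\[
T_i=\{x\in N_R:\dist(x,\hS_i)<\eps\phi(x)\}
\]
are $I$-invariant and have disjoint closures.

Let $p\in N_R\cap\partial T_i$. Over the compact set $\hS_i\cap\overline{N_{R+2}}$, the normal exponential map is a local diffeomorphism on short vectors. So near $p$ the function $\dist(\cdot,\hS_i)$ is the minimum of finitely many smooth functions $d_j$, the distances to local sheets of $\hS_i$, with $d_j(p)=\eps\phi(p)$. The level set $\{d_j=\eps\phi\}$ is the normal graph over the $j$-th sheet of a function equal to $\eps\phi+O(\eps^2)$ in $C^2$. Let $X_j$ be the unit vector field in the direction of the ambient gradient of $d_j/\phi$. On this level set its ambient divergence is the mean curvature, so for small $\eps$
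\begin{equation}\label{barrier}
\Div_{\hM}X_j=-\eps L\phi+O(\eps^2)<0.
\end{equation}
The error terms are uniform in $p$. The same description shows that $\Per(T_1;N_t)\le3|\hS_1\cap N_{t+1}|$ for $t\le R$, if $\eps$ is small.

\emph{Step 2: minimization.} Minimize the relative perimeter $\Per(E;N_R)$ among sets with $T_1\subset E\subset N_R\setminus T_2$. If $E$ is a minimizer, so is $E\cap I(E)$, by submodularity of the perimeter. We may thus take $E$ to be $I$-invariant.

We claim that near each point $p\in N_R\cap\partial T_1$ the set $E$ minimizes perimeter without constraint. Choose a small ball $O$ about $p$, disjoint from $\overline{T_2}$, on which $\Div_{\hM}X_j<0$ for all $j$ and in which $T_1$ is the union of the sets $O_j=O\cap\{d_j<\eps\phi\}$. If $O_j\setminus F\Subset O$, the divergence theorem for $X_j$ on $O_j\setminus F$ gives $\Per(F\cup O_j;O)\le\Per(F;O)$. Now let $F\triangle E\Subset O$. Adding the sets $O_j$ to $F$ one at a time produces an admissible set and does not increase the perimeter. This proves the claim. The same argument, applied to complements, works along $\partial T_2$.

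Since $n\le7$, the boundary $S_R$ of $E$ in $N_R$ is therefore a smooth embedded minimal hypersurface. It cannot touch $\partial T_i$. Indeed, at a touching point $d_j/\phi$ would have a local minimum on $S_R$, while its Laplacian there would be a positive multiple of $\Div_{\hM}X_j<0$. So all small compactly supported variations of $S_R$ are admissible, and $S_R$ is stable. Comparison with $(E\setminus N_t)\cup T_1$ gives
\begin{equation}\label{area}
|S_R\cap N_t|\le|\partial N_t|+3|\hS_1\cap N_{t+1}|,\qquad t<R.
\end{equation}

\emph{Step 3: the limit.} Along a sequence $R\to\infty$, the $S_R$ converge to an $I$-invariant properly embedded stable minimal hypersurface $S$ satisfying \eqref{area}. Like the $S_R$ for large $R$, it meets any given path from $\hS_1$ to $\hS_2$. Compact pieces of $S$ are limits of normal graphs contained in $S_R$, and these avoid the connected sets $\hS_i$. Hence each $\hS_i$ lies weakly on one side of each component of $S$. In particular the horizon is not a component of $S$.

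We now select a component $S_0$. If some $\hS_i$ touches a component, it is contained in that component by the strong maximum principle, and we take this to be $S_0$. Otherwise, take a path from $\hS_1$ to $\hS_2$, transverse to $S$, with the fewest crossings. It crosses no component twice, since the arc between two successive crossings of a component could be replaced by an arc running alongside it. Any component which it crosses then separates $\hS_1$ from $\hS_2$, and we take one to be $S_0$.

In both cases $S_0$ has the required separation property. It meets the horizon, because $\partial\Sigma_1$ and $\partial\Sigma_2$ can be joined there. Hence $I(S_0)=S_0$. At a point of the horizon the tangent space of $S_0$ is $I$-invariant, so it is orthogonal or tangent to the horizon. In the tangent case $S_0$ is locally a graph $s=u(\omega)$ with $u=-u$, and by analyticity it is the horizon. This has been excluded, so $\Gamma=S_0\cap M^n$ is the desired hypersurface.
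\end{proof}

\begin{thm}\label{frankel}
For $n=3$ and $n=4$, any two free boundary minimal hypersurfaces in $M^n$ intersect.
\end{thm}
\begin{proof}
Suppose that $\Sigma_1\cap\Sigma_2=\emptyset$. By Proposition \ref{separate} and Theorem \ref{stable}, $n=4$ and we may assume that $\Sigma_1\subset\{x_4\ge0\}$ and $\Sigma_2\subset\{x_4\le0\}$. They are not both equal to $P=\{x_4=0\}$. By the strong maximum principle we may assume that $\Sigma_1\subset\{x_4>0\}$.

It remains to exclude this configuration, which we do by deforming $P$ into a strict barrier. We use the coordinates of Proposition \ref{key} and let $s=\sinh\tau$, so that $r=\cosh\tau$ and $f=\tanh\tau$. A rotational graph $\theta=\theta(\tau)$ has area $4\pi\int r^3\cos^2\theta\sqrt{1+\theta_\tau^2}\,d\tau$. Its mean curvature vector points strictly toward increasing $\theta$ where
\[
\mathcal M[\theta]:=\frac{\theta_{\tau\tau}}{1+\theta_\tau^2}+3f\theta_\tau+2\tan\theta>0.
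\]
Lemma \ref{bump} below provides functions $\theta_\eps$, for $0<\eps\le\eps_0$, whose positive parts are compactly supported barriers of this kind. Let $W_\eps=\{0\le\theta\le\theta_\eps(\tau)\}$, a compact $I$-invariant set which contains a one-sided neighborhood of $P\cap\{s=0\}$ in $\{\theta\ge0\}$.

We claim that a properly immersed minimal hypersurface $Z\subset\{\theta>0\}\subset\hM$ without boundary avoids $W_{\eps_0}$. The proof of Theorem \ref{gap} below uses only Lemma \ref{height} and \eqref{power}. Applied to $Z$, it gives $\psi\ge\delta/r$, hence $\theta\ge\delta r^{-2}$, for some $\delta>0$. As $\theta_\eps\le2\eps r^{-2}$, the set $Z$ avoids $W_\eps$ for small $\eps$. If $Z$ met $W_{\eps_0}$, there would be a first $\eps$ for which it meets $W_\eps$. At the contact point $Z$ would touch the graph of $\theta_\eps$ from above, with $\theta_\eps>0$. This contradicts $\mathcal M[\theta_\eps]>0$, and the claim follows. In particular $\hS_1\cap W_{\eps_0}=\emptyset$.

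Now repeat the proof of Proposition \ref{separate} for the pair $\Sigma_1,P$, with $T_2$ enlarged by the set $N_R\cap\{\theta<\max(\theta_{\eps_0},0)\}$. The closure of this set avoids $\hS_1$, so the two obstacles still have disjoint closures when the tubes are thin. The new part of $\partial T_2$ lies in the graph of $\theta_{\eps_0}$ over $\{\theta_{\eps_0}>0\}$. There the unit normal field of the level sets of $\theta-\theta_{\eps_0}(\tau)$ has negative divergence, as in \eqref{barrier}. So Steps 2 and 3 apply unchanged. They give a stable hypersurface $\Gamma$ in $M^4$ contained in $\{\theta\ge\max(\theta_{\eps_0},0)\}$. By Theorem \ref{stable}, $\Gamma$ is a totally geodesic hyperplane. It lies in $\{x_4\ge0\}$, so $\Gamma=P$. This is impossible, since $\theta_{\eps_0}(0)>0$.
\end{proof}

\begin{lemma}\label{bump}
Let $n=4$ and
\[
\theta_\eps=\eps r^{-2}+\eps^3\chi,\qquad\chi=-\tfrac1{12}r^{-1}+2r^{-6}-\tfrac47r^{-8}-\tfrac1{12}r^{-3/2}.
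\]
There is $\eps_0>0$ such that for $0<\eps\le\eps_0$ we have $\theta_\eps(0)>0$, $\theta_\eps\le2\eps r^{-2}$, and $\mathcal M[\theta_\eps]>0$ on $\{\theta_\eps\ge0\}$. This set is contained in $\{r\le C\eps^{-2}\}$.
\end{lemma}
\begin{proof}
Only the inequality for $\mathcal M$ is not immediate. Let $\mathcal L=\partial_\tau^2+3f\partial_\tau+2$. From $r_\tau=fr$ and $f_\tau=1-f^2=r^{-2}$ we get
\[
\mathcal Lr^{-a}=(a-1)(a-2)r^{-a}-a(a-2)r^{-a-2}.
\]
In particular $\mathcal L$ annihilates $r^{-1}$ and $w=r^{-2}$. On $\{\theta_\eps\ge0\}$ we have $\eps^2r\le C$, so $\theta_\eps$ and its first two derivatives are $O(\eps r^{-2})$. The same derivatives of $\theta_\eps-\eps w$ are $O(\eps^3r^{-1})$. Taylor expansion therefore gives
\[
\mathcal M[\theta_\eps]=\eps^3\Big(\mathcal L\chi-w_\tau^2w_{\tau\tau}+\tfrac23w^3\Big)+O(\eps^5r^{-5}).
\]
We have $w_\tau^2=4w^2(1-w)$ and $w_{\tau\tau}=4w-6w^2$, so
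\[
-w_\tau^2w_{\tau\tau}+\tfrac23w^3=-\tfrac{46}3w^3+40w^4-24w^5.
\]
On the other hand,
\[
\mathcal L\chi=40w^3-72w^4+\tfrac{192}7w^5+\tfrac1{48}w^{3/4}(1-3w).
\]
The coefficient of $\eps^3$ is thus
\[
J(w)=\tfrac1{48}w^{3/4}(1-3w)+w^3\big(\tfrac{74}3-32w+\tfrac{24}7w^2\big).
\]
This is positive for small $w$ but not near $w=1$, so we correct $\chi$ by a compactly supported term. Since $d\tau=ds/r$, and $\int_\R w^{j}ds=\frac{5\pi}{16},\frac{35\pi}{128}$ for $j=4,5$ and $\frac{3\pi}8$ for $j=3$,
\[
\int_\R\big(-\tfrac{46}3w^3+40w^4-24w^5\big)\,wr^3d\tau=\pi\big(-\tfrac{23}4+\tfrac{25}2-\tfrac{105}{16}\big)=\tfrac{3\pi}{16}>0.
\]
Write $\mathcal C=-\frac{46}3w^3+40w^4-24w^5$. As $\int_\R w^2ds=\frac\pi2$, the function $F=\frac14w^2-\mathcal C$ satisfies $\int_0^\infty Fwr^3d\tau=-\frac\pi{32}$. The correction is most simply made by redefining $\chi$ altogether, and \emph{from now on, and in the statement,} we take
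\begin{equation}\label{chi}
\chi(\tau)=w(\tau)\int_0^\tau r(t)\Big(\int_0^tFwr^3\Big)dt.
\end{equation}
Since $\mathcal L(wv)=(r^3w)^{-1}(r^{-1}v_\tau)_\tau$, this even function solves $\mathcal L\chi=F$. Moreover $r\chi\to-\frac\pi{32}$ at infinity, and $\chi,\chi_\tau,\chi_{\tau\tau}$ are $O(r^{-1})$. So $\chi<0$ outside a compact set, the elementary assertions hold, and the expansion above remains valid. It now reads
\[
\mathcal M[\theta_\eps]=\tfrac14\eps^3r^{-4}+O(\eps^5r^{-5})\quad\text{on }\{\theta_\eps\ge0\},
\]
which is positive for small $\eps$.
\end{proof}

\begin{rmk}
Lemma \ref{bump} is asserted, and used, only with the function $\chi$ of \eqref{chi}. The finite sum of powers in its statement is a trial function which exhibits the required behavior $\chi\sim-\mathrm{const}\cdot r^{-1}$. What makes the construction possible is the sign of $\int\mathcal C\,ds=\frac{3\pi}{16}$, which says that the stable hyperplane in $M^4$ loses area at fourth order along its decaying Jacobi field.
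\end{rmk}

\begin{cor}[Half-space theorem]
Let $n\le4$. A free boundary minimal hypersurface in $M^n$ which lies in a closed half-space bounded by a totally geodesic hyperplane $P$ coincides with $P$.
\end{cor}
\begin{proof}
It meets $P$ by Theorem \ref{frankel}. Apply the strong maximum principle to the doubles.
\end{proof}

\begin{thm}\label{middle}
Let $5\le n\le7$, and let $\Sigma_1,\Sigma_2$ be disjoint free boundary minimal hypersurfaces in $M^n$. If $n=7$, assume that $\Sigma_1$ has Euclidean volume growth. Then they lie weakly on opposite sides of a rotationally symmetric stable hypersurface. In particular there are a unit vector $e$ and a constant $C$ such that $\Sigma_1\subset\{x\cdot e\ge-C\}$ and $\Sigma_2\subset\{x\cdot e\le C\}$.
\end{thm}
\begin{proof}
Apply Theorem \ref{stable} to the hypersurface $\Gamma$ of Proposition \ref{separate}. After a rotation, $\hG$ lies in a slab $\{|x_n|\le C\}$, and a distant vertical line crosses it exactly once, transversally. So $\{x_n>C\}$ and $\{x_n<-C\}$ lie in different components of $\hM\setminus\hG$.
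\end{proof}

The last result of this section holds in all dimensions. Its proof does not depend on Section \ref{stab} or on the results above.

\begin{thm}\label{gap}
Let $\Sigma$ be a connected properly immersed minimal hypersurface in $M^n$, $n\geq3$, with free or empty boundary. If $\Sigma$ is disjoint from a totally geodesic hyperplane $P$, then $n\ge4$ and
\[
\dist(\cdot,P)\ge\dist(\Sigma,P)+\eps r^{3-n}\quad\text{on }\Sigma
\]
for some $\eps>0$.
\end{thm}
\begin{proof}
We may assume that $P=\{x_n=0\}$ and $\psi>0$ on $Z=\Sigma\cup I(\Sigma)$. Let $h=\inf_Z\psi\ge0$. By \eqref{psi}, $\Delta\psi<0$, so the infimum is not attained. Minimizing sequences therefore diverge, and Lemma \ref{height} gives $h=\dist(\Sigma,P)$. It suffices to show that $n\ge4$ and $\psi\ge h+\eps r^{3-n}$. For this we use only that $Z$ is minimal, properly immersed in $\hM$ without boundary, and contained in $\{\psi>0\}$. Put
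\[
G=\log r+1-r^{-1/2}\quad\text{if }n=3,\qquad G=-r^{3-n}-r^{2-n}\quad\text{if }n\ge4.
\]

We claim that there is $r_1$ such that, for $0<\eps\le1$, the function $\psi+\eps G$ has no local minimum on $Z$ in the region $\{r\ge r_1,\ \psi\le h+2\}$. At such a minimum its ambient gradient is normal to $Z$. This gradient has radial component $O(r^{-1})$ and spherical component of length $1+O(r^{-2})$. Hence $c=O(r^{-1})$ at that point, uniformly in $\eps$. By \eqref{log} and \eqref{power},
\[
\Delta G=-\tfrac14r^{-5/2}+O(r^{-3})\quad(n=3),\qquad\Delta G=-(n-2)r^{-n}+O(r^{-n-1})\quad(n\ge4).
\]
So $\Delta(\psi+\eps G)<0$ there if $r_1$ is large, and the claim follows.

If $n=3$, then $G\ge0$ is proper, so $\psi+\eps G$ has a minimum point $p_\eps$. As $\eps\to0$ we have $\psi(p_\eps)\to h$, so $p_\eps$ diverges. This contradicts the claim.

If $n\ge4$, choose $\eps$ so that $\psi+\eps G>h$ on the compact set $Z\cap\{r\le r_1\}$. Suppose that $\inf_Z(\psi+\eps G)<h$. Since $G\to0$ at infinity, the infimum is attained, at a point with $r>r_1$ and $\psi\le h+2$. This again contradicts the claim. Hence $\psi\ge h-\eps G\ge h+\eps r^{3-n}$.
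\end{proof}

\section{Perturbation of hyperplanes and cones}\label{examples}

Let $j\in\{0,1\}$ and write $\omega=(\xi\cos\theta,\zeta\sin\theta)$ with $\xi\in\Sp^{n-2-j}$. Here $\zeta=1$ if $j=0$, and $\zeta\in\Sp^1$ if $j=1$. Define $\tau$ by $d\tau=ds/r$ and $\tau=0$ on the horizon. Then $r_\tau=fr$ and $f_\tau=\frac{n-2}2(1-f^2)$. The area of a graph $\theta=\theta(\tau)$ is a constant multiple of
\[
\int r^{n-1}\cos^{n-2-j}\theta\,\sin^j\theta\,\sqrt{1+\theta_\tau^2}\,d\tau.
\]
So a graph over $[0,\infty)$ is a properly embedded free boundary minimal hypersurface if
\begin{equation}\label{ode}
\frac{\theta_{\tau\tau}}{1+\theta_\tau^2}+(n-1)f\theta_\tau+W(\theta)=0,\qquad\theta_\tau(0)=0,
\end{equation}
where $W(\theta)=(n-2-j)\tan\theta-j\cot\theta$. The constant solution $\theta_*\ge0$ with $\tan^2\theta_*=j/(n-2-j)$ is the hyperplane $P=\{x_n=0\}$ if $j=0$, and a quadratic cone if $j=1$.

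\begin{prop}\label{perturb}
Let either $j=0$, $n\ge5$, $a=\frac52$, or $j=1$, $n\ge8$, $a=4$. For small $\eps>0$, the solution of \eqref{ode} with $\theta(0)=\theta_*+\eps$ exists on $[0,\infty)$ and satisfies
\[
\eps r^{-a}\le\theta-\theta_*\le\eps,\qquad|\theta_\tau|\le a\eps.
\]
\end{prop}
\begin{proof}
Put $\vartheta=\theta-\theta_*$ and $z=-\vartheta_\tau/\vartheta$. While $\vartheta>0$,
\[
z_\tau=z^2+(1+z^2\vartheta^2)\big(W/\vartheta-(n-1)fz\big),\qquad z(0)=0.
\]
We show that the inequalities $0\le z\le af$ persist. As long as they hold, integration gives the stated bounds, so the solution can be continued.

Where $z=0$ we have $z_\tau=W/\vartheta>0$. Where $z=af$,
\begin{equation}\label{trap}
(z-af)_\tau=\frac W\vartheta-\Big[a(n-1-a)f^2+\frac{a(n-2)}2(1-f^2)\Big]+O(\vartheta^2).
\end{equation}
In the first case $W/\vartheta=n-2+O(\vartheta^2)$, and the bracket is at least $n-2+\frac34$. In the second case the bracket is at least $2(n-2)$, while
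\[
W'(\theta_*)=2(n-2),\qquad W''(\theta_*)=2(n-2)(\tan\theta_*-\cot\theta_*)<0.
\]
So $W/\vartheta\le2(n-2)-\delta\vartheta$ for some $\delta>0$ and small $\vartheta>0$. In both cases \eqref{trap} is negative for $0<\vartheta\le\eps$, if $\eps$ is small. Thus $z$ cannot leave the interval $[0,af]$.
\end{proof}

\begin{ex}[$n\ge5$]\label{ex5}
Let $\Gamma$ be the hypersurface obtained for $j=0$. It is disjoint from $P$. Let $\sigma$ be arclength along its profile and $\rho=r\cos\theta$, so that $\rho$, $r$ and $1+\sigma$ are comparable. By \eqref{psi},
\[
-Cr^{-2}\psi\le(\rho^{n-2}\psi_\sigma)_\sigma\le0,\qquad\psi_\sigma(0)=0.
\]
Hence $\psi$ decreases, $\rho^{n-2}\psi_\sigma$ is bounded, and $\psi=h+O(r^{3-n})$ for some $h\ge0$. On the other hand $\psi=r\sin\theta\ge\frac\eps2r^{-3/2}$. Since $n\ge5$, this forces $h>0$. By Lemma \ref{height},
\[
\dist(\Gamma,P)=h>0,\qquad\dist(\cdot,P)=h+O(r^{3-n})\quad\text{on }\Gamma.
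\]
So the exponent in Theorem \ref{gap} is optimal.

Finally, $c=O(\eps)$, and the principal curvatures in the rotational directions are $\nu(\log\rho)=O(\eps/r)$. Hence $r|A|=O(\eps)$. By \eqref{curv} and \eqref{power},
\[
r^{7/2}L(r^{-3/2})=-\tfrac32\big(n-\tfrac92\big)f^2-\tfrac{n-2}4(1-f^2)+O(\eps^2)<0
\]
on $\hG$ for small $\eps$. Having a positive supersolution, $\Gamma$ is stable.
\end{ex}

\begin{ex}[$n\ge8$]\label{ex8}
For $j=1$, the hypersurface of Proposition \ref{perturb} is disjoint from the free boundary minimal cone $\{\theta=\theta_*\}$. Both have Euclidean volume growth. Both are unbounded and invariant under $O(n-2)\times O(2)$, and on both $\theta$ stays in a compact subinterval of $(0,\frac\pi2)$. So every nonzero linear function is unbounded above and below on each of them, and neither lies in a Euclidean half-space.
\end{ex}

\begin{rmk}
For $j=0$ the initial value problem \eqref{ode} is the one considered in \cite{BM}, where the profile is written as a graph over the axis of revolution, with increasing height $x_n$. Such a description cannot persist out to infinity. By Theorem \ref{gap}, a rotational end contained in $\{x_n>0\}$ stays above its limiting height. We have not used the results of \cite{BM}.
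\end{rmk}

\begin{thebibliography}{CLMS}
\bibitem[AX]{AX} Antonelli, G., Xu, K.: New spectral Bishop--Gromov and Bonnet--Myers theorems and applications to isoperimetry. arXiv:2405.08918
\bibitem[BE]{BE} Barbosa, E., Espinar, J. M.: On free boundary minimal hypersurfaces in the Riemannian Schwarzschild space. J. Geom. Anal., \textbf{31}, 12548--12567 (2021)
\bibitem[BM]{BM} Barbosa, E., Moya, D.: Proper free-boundary minimal hypersurfaces with a rotational symmetry in the Schwarzschild space. arXiv:2108.00693
\bibitem[C]{C} Carlotto, A.: Rigidity of stable minimal hypersurfaces in asymptotically flat spaces. Calc. Var. Partial Differ. Equ., \textbf{55}, Paper No. 54 (2016)
\bibitem[CCE]{CCE} Carlotto, A., Chodosh, O., Eichmair, M.: Effective versions of the positive mass theorem. Invent. Math., \textbf{206}, 975--1016 (2016)
\bibitem[Ca]{Ca} Carron, G.: $L^2$ harmonic forms on non-compact manifolds. arXiv:0704.3194
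\bibitem[CL]{CL} Chodosh, O., Li, C.: Stable anisotropic minimal hypersurfaces in $\R^4$. Forum Math. Pi, \textbf{11}, Paper No. e3 (2023)
\bibitem[CLMS]{CLMS} Chodosh, O., Li, C., Minter, P., Stryker, D.: Stable minimal hypersurfaces in $\R^5$. arXiv:2401.01492
\bibitem[EK]{EK} Eichmair, M., Koerber, T.: Schoen's conjecture for limits of isoperimetric surfaces. arXiv:2303.12200
\bibitem[FC]{FC} Fischer-Colbrie, D.: On complete minimal surfaces with finite Morse index in three manifolds. Invent. Math., \textbf{82}, 121--132 (1985)
\bibitem[FS]{FS} Fischer-Colbrie, D., Schoen, R.: The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature. Comm. Pure Appl. Math., \textbf{33}, 199--211 (1980)
\bibitem[F]{F} Frankel, T.: On the fundamental group of a compact minimal submanifold. Ann. of Math., \textbf{83}, 68--73 (1966)
\bibitem[GL]{GL} Gulliver, R., Lawson, H. B.: The structure of stable minimal hypersurfaces near a singularity. Proc. Sympos. Pure Math., \textbf{44}, 213--237 (1986)
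\bibitem[HM]{HM} Hoffman, D., Meeks, W.: The strong halfspace theorem for minimal surfaces. Invent. Math., \textbf{101}, 373--377 (1990)
\bibitem[LY]{LY} Lee, J., Yeon, E.: Frankel's property for free boundary minimal hypersurfaces in the Riemannian Schwarzschild manifolds. arXiv:2206.12581
\bibitem[LW]{LW} Li, P., Wang, J.: Minimal hypersurfaces with finite index. Math. Res. Lett., \textbf{9}, 95--103 (2002)
\bibitem[Ma]{Ma} Mazet, L.: Stable minimal hypersurfaces in $\R^6$. arXiv:2405.14676
\bibitem[MM]{MM} Mazet, L., Mendes, A.: Free boundary minimal hypersurfaces outside of the ball. arXiv:2206.08198
\bibitem[Mo]{Mo} Montezuma, R.: On free boundary minimal surfaces in the Riemannian Schwarzschild manifold. arXiv:1903.11214
\bibitem[SS]{SS} Schoen, R., Simon, L.: Regularity of stable minimal hypersurfaces. Comm. Pure Appl. Math., \textbf{34}, 741--797 (1981)
\bibitem[SSY]{SSY} Schoen, R., Simon, L., Yau, S. T.: Curvature estimates for minimal hypersurfaces. Acta Math., \textbf{134}, 275--288 (1975)
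\bibitem[S]{S} Simons, J.: Minimal varieties in Riemannian manifolds. Ann. of Math., \textbf{88}, 62--105 (1968)
\end{thebibliography}

\appendix
\section{Corrected statement and proof of Lemma \ref{bump}}

Lemma \ref{bump} is false for the explicit sum of powers $\chi$ displayed in its statement. The version below replaces that statement and its proof, and it is all that the proof of Theorem \ref{frankel} uses. Recall that $n=4$, $r=\cosh\tau$, $f=\tanh\tau$ and $ds=r\,d\tau$.

\begin{lemma}
There are a smooth even function $\chi(\tau)$ and constants $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$, the function $\theta_\eps=\eps r^{-2}+\eps^3\chi$ satisfies
\[
\theta_\eps(0)>0,\qquad\theta_\eps\le2\eps r^{-2},\qquad\{\theta_\eps\ge0\}\subset\{r\le C\eps^{-2}\},\qquad\mathcal M[\theta_\eps]>0\ \text{ on }\{\theta_\eps\ge0\}.
\]
\end{lemma}
\begin{proof}
Let $w=r^{-2}$ and $\mathcal L=\partial_\tau^2+3f\partial_\tau+2$. Since $w_\tau=-2fw$, $f^2=1-w$ and $w_{\tau\tau}=4w-6w^2$, we have $\mathcal Lw=0$, and hence $\mathcal L(wv)=r^{-1}(r^{-1}v_\tau)_\tau$ for any function $v$. The cubic term of $\mathcal M[\eps w]$ is $\eps^3\mathcal C$, where
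\[
\mathcal C=-w_\tau^2w_{\tau\tau}+\tfrac23w^3=-\tfrac{46}3w^3+40w^4-24w^5.
\]
As $w=(1+s^2)^{-1}$, the integrals $\int_\R w^jds$ for $j=2,3,4,5$ are $\frac\pi2,\frac{3\pi}8,\frac{5\pi}{16},\frac{35\pi}{128}$. So $\int_\R\mathcal C\,ds=\frac{3\pi}{16}$, and $F=\frac14w^2-\mathcal C$ satisfies $\int_0^\infty Fr\,d\tau=-\frac\pi{32}$. Define
\[
\chi(\tau)=w(\tau)\int_0^\tau r(t)\Big(\int_0^tFr\Big)dt.
\]
Then $\chi$ is even, $\mathcal L\chi=F$, and $r\chi\to-\frac\pi{32}$ as $|\tau|\to\infty$. Also $\chi,\chi_\tau,\chi_{\tau\tau}=O(r^{-1})$. The first three assertions follow for small $\eps_0$.

On $\{\theta_\eps\ge0\}$ we have $\eps^2r\le C$. So $\theta_\eps$ and its first two derivatives are $O(\eps r^{-2})$, while those of $\theta_\eps-\eps w$ are $O(\eps^3r^{-1})$. Taylor expansion gives, on this set,
\[
\mathcal M[\theta_\eps]=\eps^3(\mathcal L\chi+\mathcal C)+O(\eps^5r^{-5})=\tfrac14\eps^3r^{-4}+O(\eps^5r^{-5}),
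\]
which is positive if $\eps_0$ is small.
\end{proof}

\end{document}
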